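# The onset of bistability in coupled opto-thermal micro-oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and simulations have shown that two detuned, mechanically coupled, laser-driven micro-beams can have coexisting synchronized and quasi-periodic states. We prove bistability for the six-dimensional lumped-parameter model of these devices, at high quality factor and near the Hopf threshold. For every ratio of coupling to detuning, we find in closed form a laser power just above which a stable out-of-phase synchronized state coexists with an attractor that does not synchronize. This attractor is an invariant torus at weak coupling and, for almost all parameter values, at strong coupling. The bistability does not require the frequency detuning to grow with laser power.

## I. Introduction

A micro-beam suspended over a substrate absorbs a fraction of an incident laser beam that depends on its deflection. Above a Hopf threshold in power, the thermal feedback sustains vibrations and the beam becomes a *limit cycle oscillator* (LCO) [1]. Two coupled LCOs may lock to one frequency, which is the *synchronized state*. They may instead exchange energy indefinitely, which is the *quasi-periodic state*.

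Bhaskar, Walth, Rand and Zehnder [2] found these two states coexisting at strong coupling and high power, in experiments and in simulations. They attributed this *bistability* to the growth of frequency detuning with power, and left its perturbation analysis open. Their later simulations found bistability at weak coupling as well [3]. Coexisting states have also been studied in a simplified third-order model without cubic stiffness or mechanical damping, by perturbation methods and numerical continuation [4], [5].

Coexistence of locking and drift in two oscillators with amplitude-dependent frequency goes back to Aronson, Ermentrout and Kopell [6]; see also [7]. The slow flow derived below is the model of Cross et al. [8], used for nanomechanical pairs in [9], with an added frequency-dependent gain. Its conservative part is the self-trapping dimer [10]. Slow drift across conservative orbits has been used to study coupled polariton condensates [11]. To our knowledge, none of these works proves bistability for the model of [2] or locates its onset for all couplings.

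Section II reduces the model and states the results, and Section III proves them. The main result is that bistability occurs at every ratio of coupling to detuning, just above an explicit laser power.

## II. Perturbation analysis of coupled micromechanical LCOs

This section introduces the model, derives its slow flow, and states the main theorem.

### A. Mathematical model

The displacements and temperatures of the beams $j=1,2$ obey [2]

$$\ddot z_j+\frac{\dot z_j}{Q}+\kappa_j(1+CT_j)z_j+\beta z_j^3+\zeta(z_j-z_{3-j})=DT_j,\tag{1}$$

$$\dot T_j=-BT_j+HP\left(\alpha+\gamma\sin^2 2\pi(z_j-\bar z)\right).\tag{2}$$

Here $P$ is the laser power, $\zeta$ is the coupling strength, and $\beta<0$. We take $Q$ large with $QC$ and $QD$ fixed, and assume $D\sin4\pi\bar z>0$. Fix a reference stiffness $\kappa>0$ and define

$$S=2\pi^2-\frac{\pi C\kappa(B^2+\kappa)\cot4\pi\bar z}{D(B^2+4\kappa)}-\frac{3|\beta|}{4(B^2+\kappa)},\qquad b=\frac{3|\beta|}{4S(B^2+\kappa)}.$$

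We assume throughout that $0<b\le 1/2$. The device parameters of [2] give $b\approx0.31$.

Let $P_H$ be the Hopf threshold of one beam of stiffness $\kappa$. With $\eta$ small, we introduce a scaled detuning $\delta>0$, coupling $K>0$ and power $m>0$:

$$\kappa_{1,2}=\kappa-\zeta\pm\frac{\eta\delta}{2},\qquad \zeta=\frac{\eta K}{2},\qquad P=P_H\left(1+\frac{\eta m}{2b(B^2+\kappa)}\right).\tag{3}$$

Thus $K/\delta=2\zeta/(\kappa_1-\kappa_2)$. We write $\Omega^2=K^2+\delta^2$. A synchronized state means a periodic orbit of amplitude $O(\sqrt\eta)$ whose period is close to the natural period.

### B. Analytical methods

*Slow flow.* At $\eta=0$ the system consists of two identical, uncoupled oscillators at a Hopf point. It therefore has an attracting four-dimensional center manifold, on which it can be put in cubic normal form [12]. To first order in $\eta$, the coupling acts only as an added linear stiffness. The coefficients can thus be found from one beam of stiffness $\kappa+k$.

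The Taylor coefficients of the absorption at $z=0$ are $\alpha_1=-2\pi\gamma\sin4\pi\bar z$, $\alpha_2=4\pi^2\gamma\cos4\pi\bar z$ and $\alpha_3=-8\pi^2\alpha_1/3$. To leading order in $1/Q$ the motion is $z=A\cos\omega t+O(A^3)$, with $\omega^2=\kappa+k+3\beta A^2/4$. We solve (2) for the first two harmonics of $T$ and average the work $-\dot z^2/Q+(D-\kappa Cz)T\dot z$. The relative growth rate of the energy is

$$-\frac1Q+HP\left[-\frac{D\alpha_1(1-2\pi^2A^2)}{B^2+\omega^2}+\frac{C\kappa\alpha_2A^2}{2(B^2+4\omega^2)}\right].$$

Hence $P_H=(B^2+\kappa)/(2\pi QDH\gamma\sin4\pi\bar z)+O(1/Q)$. To first order in $P-P_H$, $k$ and $A^2$, the rate equals

$$\frac1Q\left[\frac{P}{P_H}-1-\frac{k}{B^2+\kappa}-SA^2\right].$$

Let $a_1,a_2$ be the conjugated complex amplitudes of beams 2 and 1, multiplied by $(3|\beta|/4\eta)^{1/2}$. In the slow time $\eta t/(2\sqrt\kappa)$, with $\varepsilon=4S\sqrt\kappa/(3|\beta|Q)$, the normal form is

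$$a_{1,2}'=\tfrac12(i+\varepsilon b)(\pm\delta a_{1,2}+Ka_{2,1})+i|a_{1,2}|^2a_{1,2}+\varepsilon\left(\tfrac m2-|a_{1,2}|^2\right)a_{1,2}.\tag{4}$$

The exact cubic normal form differs from (4) by a common frequency shift, by $O(\varepsilon)$ changes of $\delta$ and $K$, and by $O(\varepsilon^2)$ terms. All conclusions below are stable under these corrections.

Set $N=|a_1|^2+|a_2|^2$, $N(X+iY)=2a_1\bar a_2$ and $NZ=|a_1|^2-|a_2|^2$. Then $\mathbf n=(X,Y,Z)$ is a unit vector. With $L=KX+\delta Z$,

$$\begin{aligned}
N'&=\varepsilon N\left[m-N(1+Z^2)+bL\right],\\
X'&=-(\delta+NZ)Y+\varepsilon\left[NZ^2X+b(K-LX)\right],\\
Y'&=(\delta+NZ)X-KZ+\varepsilon\left[NZ^2Y-bLY\right],\\
Z'&=KY+\varepsilon\left[-NZ(1-Z^2)+b(\delta-LZ)\right].
\end{aligned}\tag{5}$$

*Return to the full model.* For fixed $Q$, the terms omitted from the normal form are $O(\sqrt\eta)$ in $C^1$ and periodic in the fast time. A suitable iterate of the period map of the true flow is therefore $C^1$-close to a fixed-time map of the slow flow.

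Hyperbolic equilibria and limit cycles of (5) lift to normally hyperbolic circles and tori of (4). Compact normally hyperbolic manifolds persist under $C^1$-small perturbations and are locally unique [13]. Uniqueness makes their continuations invariant under the true flow. For small $\eta$ we obtain three facts.

- A hyperbolic equilibrium of (5) gives a synchronized state with the same stability.
- A hyperbolic stable limit cycle of (5) gives an attracting invariant two-torus.
- A compact region into which (5) points strictly gives an open set of initial conditions whose orbits remain near that region.

Conversely, a synchronized state closes after one fast period, so it lies near an equilibrium of (5). If all equilibria are hyperbolic, it is one of their continuations.

*Averaging.* At $\varepsilon=0$, the quantities $N$ and $h=L+NZ^2/2$ are conserved. Let $\langle\cdot\rangle$ denote the time average over an unperturbed orbit, and put $q=\langle Z^2\rangle$ and $\mathcal E=Nh$. From now on a dot denotes the averaged derivative divided by $\varepsilon$. Equation (5) gives

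$$\dot N=N(m-M),\qquad \dot{\mathcal E}=NG,\tag{6}$$

$$M=N(1+q)-b\langle L\rangle,\qquad G=(m-N)(\langle L\rangle+Nq)-N^2q+b\Omega^2-(1-b)N\delta\langle Z\rangle.$$

By the averaging theorem [14], a hyperbolic sink of (6) on a nonconstant periodic orbit gives a hyperbolic stable limit cycle of (5) for small $\varepsilon$.

The action $J$ of an orbit is $N/2\pi$ times the area it encloses on the sphere. The divergence of (5) with respect to $N\,dN\,d(\text{area})$ is $\varepsilon(2m-4N)$. In action-angle variables this measure is Lebesgue measure, so

$$\partial_N\dot N+\partial_J\dot J=2m-4N.\tag{7}$$

### C. Analytical results

Define a curve with parameter $v$ by

$$u=\frac{2b+(1+2b)v}{2(1+b)+(2+b)v},\qquad \frac K\delta=\frac{1+v}{1-u}\sqrt{\frac vu},\qquad \frac m\Omega=\frac{|2u+v-b(1+v-u)|}{\sqrt{(1+v-u)^2+uv}}.\tag{8}$$

We show below that each ratio $K/\delta$ occurs exactly once for $v>0$, and exactly once for $-1<v<-2b/(1+2b)$. Call the corresponding powers $m_I$ and $m_O$, and let $m_c=\max(m_I,m_O)$.

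**Theorem.** *Let $K,\delta>0$ and $0<b\le1/2$. There is $m_+>m_c$ such that the following statements hold for (1)–(3). In each, $m$ is fixed outside a finite set, then $Q$ is taken sufficiently large, and then $\eta$ sufficiently small.*

**(a)** *There is a stable in-phase synchronized state exactly when $m<m_I$, and a stable out-of-phase state exactly when $m>m_O$. There are no other stable synchronized states.*

**(b)** *For $m_c<m<m_+$ the system is bistable. Besides the stable out-of-phase state, there is an open set of initial conditions whose orbits stay bounded and almost none of which converge to a synchronized state.*

**(c)** *There is an attracting invariant two-torus in each of these cases:*

1. *$m_I>m_O$ and $m_c<m<m_+$.*
2. *$K\ge4\delta/3$, $m_I\le m_O$ and $m_I<m<m_+$, for almost every $(b,m)$.*
3. *$2\delta\le m\le m_1$, for any prescribed $m_1$, provided $K$ is small enough.*

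**(d)** *If $b\ge3/10$, then $m_I<m_O$. No synchronized state is stable between these powers, so $m_O$ is exactly the lower end of the bistable window in (b).*

Cases 1 and 2 together cover all strong couplings $\zeta\ge\frac23(\kappa_1-\kappa_2)$. The bistable example in [2] has $\zeta\approx0.79(\kappa_1-\kappa_2)$. In case 3, equation (8) gives $m_c\to2\delta\sqrt{1+b}$ as $K\to0$, so the bistable window becomes arbitrarily wide.

On the torus, both amplitudes are modulated at a slow beat frequency. The motion is quasi-periodic unless this frequency locks to the carrier in a resonance of very high order.

## III. Bifurcation analysis of coupled micromechanical LCOs

This section proves the theorem. We first classify the synchronized states and find the direction of their bifurcations. We then construct a trapping region at arbitrary coupling and a torus at strong coupling.

### A. Synchronized states

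At $\varepsilon=0$ the equilibria of (5) are $\mathbf n=(s,0,c)$, where

$$K=\lambda s,\qquad \delta=(\lambda-N)c,\qquad \frac{K^2}{\lambda^2}+\frac{\delta^2}{(\lambda-N)^2}=1.$$

Put $w=\lambda-Ns^2$. The linear frequency $\nu$ satisfies $\nu^2=\lambda w$, and at a center we give $\nu$ the sign of $\lambda$. The equilibria are:

- the *in-phase center*, with $\lambda>N$, which is the maximum of $h$;
- the *out-of-phase center*, with $\lambda<0$, which is the minimum of $h$;
- for $N>(K^{2/3}+\delta^{2/3})^{3/2}$, a saddle ($w<0$) and a *secondary center* ($w>0$), both with $0<\lambda<N$.

Along a branch, let $\mathcal D=N\,d/dN$ and

$$u=\frac{Nc^2}{w},\quad v=\frac{Ns^2}{w},\quad \vartheta=(1-u)(1+v),\quad \tau=uv,$$

$$e=c^2v=\frac{\tau w}{N},\qquad \ell=\frac LN=\frac\lambda N-c^2=\frac{(\vartheta+\tau)w}{N}.$$

Note that $1+v=\lambda/w$ and $1-u=(\lambda-N)/w$. Differentiating the equilibrium equations gives $\mathcal D\lambda=\lambda u$ and $\mathcal Dc^2=2e$, and hence

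$$\mathcal Du=u(1-u)(1+3v),\quad \mathcal Dv=v(1+v)(1-3u),\quad \mathcal De=e(3\vartheta-2),\quad \mathcal D\ell=-\ell-e,$$

$$R:=\frac{\mathcal D\nu}{\nu}=u-\frac v2+\frac{3\tau}2,\qquad \mathcal DR=R(\vartheta-2\tau)+\frac92\vartheta\tau.$$

On a branch $M$ equals $M_0=N(1+c^2-b\ell)$. Its derivative in $N$ is $M_N=1+c^2+(2+b)e$.

Near a center, measure $J$ from the center, so that $\mathcal E=\mathcal E_0-\nu J+O(J^2)$. To find $q$, insert a coefficient $\mu$ and write $\mathcal E=NL+\mu N^2Z^2/2$. The derivative of the energy with respect to a parameter, at fixed actions, is the average of the derivative of the Hamiltonian. Since $\nu$ depends on $\mu$ only through $\mu N$,

$$N^2q=2\partial_\mu\mathcal E=N^2c^2-2R\nu J+O(J^2).$$

We use $NM=N^2+(1+b/2)N^2q-b\mathcal E$, and integrate (7) in $J$ from $\dot J=0$ at $J=0$. This gives

$$\begin{aligned}\dot N&=N(m-M_0)+\nu UJ+O(J^2),\\ \dot J&=J\left[m-M_0+N\varphi-\tfrac12(\nu U)_NJ+O(J^2)\right],\end{aligned}\tag{9}$$

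where

$$U=(2+b)R-b,\qquad \varphi=\frac{2M_0}N-4+M_N=3c^2-1+(2+b)e-2b\ell.$$

For $m$ outside a finite set, the equilibria of (5) with $N>0$ are hyperbolic continuations of the branch points with $M_0=m$. A center continues to a stable equilibrium exactly when $M_N>0$ and $\varphi<0$.

*Proof of (a).* Saddles remain unstable. At the secondary center $e>s^2$ and $\ell<s^2$. Thus $\varphi>1+c^2-bs^2>0$, and this center is unstable too.

On the other two branches $\vartheta>0$, and both $e$ and $\ell$ have the sign of $\lambda$. The identity

$$\mathcal D\varphi=\left[2+3(2+b)\vartheta\right]e+2b\ell\tag{10}$$

shows that $\varphi$ is strictly monotone on each.

On the in-phase branch, $\varphi$ increases from $-\infty$ to $2$, and $M_0$ increases from $-b\Omega$. Hence $\varphi$ has one zero $N_I$, and the state is stable exactly below it.

On the out-of-phase branch, $\varphi$ decreases from $+\infty$ to $-1$ and has one zero $N_O$. Here $|e|<c^2<|\ell|$, so

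$$\varphi>(1+b)c^2-1,\qquad M_N>1-(1+b)c^2.\tag{11}$$

It follows that $M_N>0$ wherever $\varphi\le0$. The state is therefore stable exactly for $N>N_O$.

Finally, $N\varphi/w=2u-v+(2+b)uv-2b(1+v-u)$, whose vanishing is the first equation of (8). The other two follow from $K/\delta=\lambda s/((\lambda-N)c)$ and $\Omega^2=L^2+N^2s^2c^2$. The two ranges of $v$ correspond to the two branches. So $m_I=M_0(N_I)$ and $m_O=M_0(N_O)$. ∎

Below we write $d=2(1+b)+(2+b)v$, which is positive.

**Lemma 1.** *(i) $m_O>3b\Omega$. (ii) If $b\ge3/10$, then $m_I<3b\Omega$. (iii) If $K\ge4\delta/3$, then $m_O<2.2K$.*

*Proof.* (i) At $N_O$ put $n=1/(b|\ell|)$. The equation $\varphi=0$ gives $2/n=1-3c^2+(2+b)|e|<1$, so $n>2$. Also $m_O=b|L|(1+n+nc^2)$ and $\Omega^2=L^2(1+b^2n^2s^2c^2)$. Therefore

$$\frac{m_O^2-9b^2\Omega^2}{b^2L^2}>(n-2)(n+4)+nc^2\left(2-\frac n4\right).$$

The right side is clearly positive for $n\le8$. For $n>8$ it is positive because $(n-2)(n+4)>n^2$.

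(ii) At $N_I$,

$$\frac{d\,m_I}{w}=2b+(4+3b-b^2)v+(2+b)(1-b)v^2,$$

$$\frac{d^2\Omega^2}{w^2}=\left[2+(3+b)v+(2+b)v^2\right]^2+v\left[2b+(1+2b)v\right]d.$$

At fixed $v>0$, the first expression divided by $b$ decreases with $b$, and the second increases. It thus suffices to take $b=0.3$, where

$$\frac{d^2(9b^2\Omega^2-m_I^2)}{w^2}=2.88+6.1836v-4.3078v^2-0.2116v^3+1.6928v^4.$$

This is positive because $v^3\le v+v^4$ and $3v^2\le2v+v^4$.

(iii) Consider the out-of-phase point with $N=1.4|\lambda|$. There $|c/s|\le5/16$, so $c^2\le25/281$. Also $|\ell|=5/7+c^2$ and $|e|>c^2/2$. Hence $\varphi\le3c^2-2/7<0$, and the point lies beyond $N_O$. Thus $m_O<M_0\le K(1.9+2.1c^2)/|s|<2.2K$. ∎

Statement (d) follows from (a) and parts (i) and (ii).

### B. Direction of the bifurcations

Let $m_*$ be $m_I$ or $m_O$. Near the corresponding threshold, we solve $\dot N=0$ in (9) for $N$ and obtain

$$\frac{\dot J}{J}=\frac{\mathcal D\varphi}{M_N}(m-m_*)-\frac{\nu\mathcal L}{2N}J+\text{higher-order terms},\tag{12}$$

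where

$$\mathcal L=\mathcal DU+U(R+W),\qquad W=2-\frac{2\mathcal D\varphi}{M_N}.$$

**Lemma 2.** *$\mathcal L>0$ at $N_O$. If $b\le3/10$, then $\mathcal L>0$ at $N_I$ as well.*

*Proof.* At either threshold $\vartheta,\tau>0$. The equation $\varphi=0$ gives $R=b\vartheta+(1+b)\tau/2>0$ and $M_N=2(s^2+b\ell)$. Put $\mathcal Y=NM_N/(2w)=v+b(\vartheta+\tau)$. By (10) and the formula for $\mathcal DR$,

$$\mathcal YW=2v(1-u)-3(2+b)\vartheta\tau,$$

$$\mathcal L=(2+b)\vartheta\left(R+\tfrac92\tau\right)+U(R+W-2\tau)-2b\tau.\tag{13}$$

Substituting $u$ from (8) gives

$$dU=2b+3b(2+b)v+\tfrac12(2+b)(1+5b)v^2,\qquad d\mathcal Y=2b+(2+5b+b^2)v+(1+b)(2+b)v^2.$$

In particular,

$$2d(U-b\tau)=4b+2b(6+b)v+(2+9b+b^2)v^2.$$

The discriminant is $4b(b^3+8b^2-8)<0$, so $U>b\tau$.

At $N_O$ we have $u<0$ and $-1<v<\mathcal Y<0$. Hence $W>2(1-u)>2+2\tau$, and (13) gives $\mathcal L>2(U-b\tau)>0$.

At $N_I$ with $b\le3/10$, comparing coefficients gives $b\mathcal Y\le U\le\mathcal Y$. Also $u<(1+2b)/(2+b)\le16/23$. Hence $r=\tau/\vartheta<16/7$ and $v(1-u)>7\tau/16$, so that

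$$UW\ge\tfrac78b\tau-3(2+b)\vartheta\tau.$$

From $d\vartheta=(1+v)(2+(1-b)v)$ we get $\vartheta\ge1/(1+b)$. Therefore $bR\le b^2(1+b)\vartheta^2+\frac78b\tau$. Inserting both estimates in (13) yields

$$\frac{\mathcal L}{\vartheta^2}\ge(2+b)\Theta(r)-b^2(1+b),$$

$$\Theta(r)=b(1+b)+\left(2-\tfrac b2+b^2\right)r-\tfrac14(1+b)(3-b)r^2.$$

This lower bound is concave in $r$ and equals $2b(1+b)$ at $r=0$. It is positive at $r=16/7$, because $\Theta(16/7)=(32-135b+225b^2)/49\ge47/196$ while $b^2(1+b)\le0.117$. ∎

*Proof of (c), case 1.* If $m_I>m_O$, then $b<3/10$ by Lemma 1. At $N_I$ the quantities $\nu$, $\mathcal D\varphi$, $M_N$ and $\mathcal L$ are all positive. By (12), system (6) has a hyperbolic sink with small $J>0$ for $m$ slightly above $m_I$. This gives the torus, and it also proves (b) in this case. ∎

### C. Bistability at arbitrary coupling

*Proof of (b) for $m_O\ge m_I$.* Take $m=m_O$, which exceeds $b\Omega$. Choose $0<N_-<(m-b\Omega)/2$ and $N_+>m+b\Omega$. The flow (5) points strictly into the shell $N_-\le N\le N_+$. We now build a barrier around the out-of-phase branch in this shell.

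Let $\psi_0$ be the value of $\mathcal D\varphi/M_N$ at $N_O$. With a constant $\Lambda$, define

$$\psi=\psi_0+\Lambda(m-M_0),\qquad V=\ln J+\int\frac{\psi-1}{N}\,dN.$$

By (9),

$$\dot V=\Lambda(m-M_0)^2+\left[\psi_0(m-M_0)+N\varphi\right]+J\left[\frac{(\psi-1)\nu U}{N}-\frac{(\nu U)_N}{2}\right]+O(J^2).$$

The first bracket vanishes to second order at $N_O$. It is positive at every other zero of $m-M_0$, since these lie in $N<N_O$, where $\varphi>0$. For large $\Lambda$, the terms independent of $J$ are therefore at least a positive multiple of $(N-N_O)^2$.

The second bracket equals $-\nu\mathcal L/(2N)$ at $N_O$. This is positive by Lemma 2, since $\nu<0$. Hence $\dot V>0$ throughout the shell for all small $J>0$.

Fix a level set $V=V_0$ on which this holds. The set is compact, so the inequality persists for $m$ slightly above $m_O$. The unperturbed orbits on it have bounded period. After the near-identity averaging transformation, the true flow (5) thus crosses it strictly, for small $\varepsilon$.

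The shell with the tube $V<V_0$ removed is then a trapping region. It excludes the stable out-of-phase state, and by (a) every equilibrium in it is unstable. The corresponding periodic orbits of (1)–(2) are finitely many and hyperbolic, so their stable manifolds have measure zero. ∎

### D. The quasi-periodic state

*Proof of (c), case 3.* At $K=0$, equation (4) gives two logistic equations,

$$(|a_{1,2}|^2)'=\varepsilon|a_{1,2}|^2\left(m\pm b\delta-2|a_{1,2}|^2\right).$$

Their positive equilibrium is a hyperbolic sink of (6). It lies on an orbit of frequency $\delta+NZ=(1+b)\delta\ne0$. It therefore persists for small $K$, uniformly for $m\in[2\delta,m_1]$. ∎

It remains to treat case 2, where the torus need not be close to a synchronized state. We find it by a degree argument. Assume from now on that $K\ge4\delta/3$ and $m_I\le m_O$. By Lemma 1 we may take $m_+\le2.2K$.

To each $(N,h)$ assign the component of the level set that is not inside the separatrix loop around the secondary center. Let $\Sigma$ be the curve of saddle levels $h=h_s(N)$, including its endpoint where the saddle is born. We exclude the value of $m$ equal to $M_0$ at that endpoint.

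The functions $M$ and $G$ are analytic off $\Sigma$. They extend continuously to $\Sigma$, because time averages there converge to the values at the saddle. We call the set $M=m$ the *nullcline*.

**Lemma 3.** *On the nullcline, $G=0$ on $\Sigma$, and $G<0$ at all nearby points off $\Sigma$.*

*Proof.* Let $(s,0,c)$ and $\lambda$ refer to the saddle, so that $c<0<s$ and $0<\rho<s^2$, where $\rho=\lambda/N$. Define $\Gamma=(\mathcal E'-\lambda N')/(\varepsilon N)$. On the nullcline, $G=\langle\Gamma\rangle$.

On each level set, $\Gamma$ is a quadratic polynomial in $Z$. It vanishes at the saddle, since $d\mathcal E=\lambda\,dN$ there. This proves the first claim.

With $\xi=Z-c$, it follows that $\Gamma$ is a combination of $\xi$ and $\xi^2$ plus a term $O(h-h_s)$. The period grows only logarithmically as $h\to h_s$, so $\oint\Gamma\,dt$ converges to an integral along the separatrix. Let $I_1$ and $I_2$ be the integrals over the loops $\xi>0$ and $\xi<0$. The limit is $I_1$ from above $\Sigma$ and $I_1+I_2$ from below. We show that $I_1,I_2<0$.

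On the separatrix,

$$Z'^2=N^2\xi^2\left[r^2-(\xi/2+\rho c)^2\right],\qquad r^2=\rho(1-\rho)s^2.$$

Put $\xi/2+\rho c=r\cos\theta$, so that $|\xi|\,dt=2\,d\theta/N$. At $m=M_0$, with $g=(1+b)s^2-2\rho$,

$$\Gamma=N^2\xi\left[g(1-\rho)|c|-(g+1-b)r\cos\theta\right].$$

Define $\theta_1\in(0,\pi/2)$ by $\cos\theta_1=\rho|c|/r$. The first loop is $|\theta|<\pi-\theta_1$, and the second is the complementary arc. Thus

$$I_1=4N|c|\left[g(1-\rho)(\pi-\theta_1)-(g+1-b)\rho\tan\theta_1\right],$$

$$I_2=-4N|c|\left[g(1-\rho)\theta_1+(g+1-b)\rho\tan\theta_1\right].$$

We have $g+1-b>(1-b)c^2>0$. Since $\tan\theta_1>\theta_1$, the bracket in $I_2$ exceeds $\theta_1(1+b)(s^2-\rho)>0$. So $I_2<0$. Clearly $I_1<0$ if $g\le0$.

If $g>0$, put $y=\rho/s^2<3/4$. Then $\tan^2\theta_1=(1-y)/(yc^2)>1/3$, so $\pi-\theta_1<5\pi/6$. Using $g\le3/2-2y$ and $K/\delta=\rho s/((1-\rho)|c|)$, we find

$$\frac{g+1-b}{g}\cdot\frac{\rho\tan\theta_1}{1-\rho}\ge\frac{4(1-y)}{3-4y}\cdot\frac K\delta\sqrt{\frac{1-y}{y}}\ge\frac{2K}{\delta}\ge\frac83>\frac{5\pi}6.$$

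The second inequality follows from $4(1-y)^3-y(3-4y)^2=(2y-1)^2(4-5y)\ge0$. Hence $I_1<0$. ∎

**Lemma 4.** *At a point of the nullcline with $N=m/2$, other than the out-of-phase center, $G>0$.*

*Proof.* Here $N\le1.1K$, and

$$N(1-q)=-b\langle L\rangle,\qquad G=NK\langle X\rangle+b\left(\Omega^2+N\delta\langle Z\rangle\right).$$

Since $\Omega^2>N\delta$, the claim holds if $\langle X\rangle\ge0$. This includes the saddle and the in-phase center.

Suppose $\langle X\rangle<0$. Let $\tilde X=X-\langle X\rangle$, $\sigma^2=\langle\tilde X^2+Y^2\rangle=1-q-\langle X\rangle^2>0$, and $\mathcal C=\langle\tilde XZ\rangle$. The identities $\langle Y'\rangle=0$ and $\langle(\tilde XY)'\rangle=0$ read

$$(\delta+N\langle Z\rangle)\langle X\rangle-K\langle Z\rangle=-N\mathcal C,\qquad (K-N\langle X\rangle)\,\mathcal C=\left\langle(\delta+NZ)(\tilde X^2-Y^2)\right\rangle.$$

We eliminate $b$ from $G$, apply the first identity, and bound $\mathcal C$ by the second:

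$$\frac{|\langle L\rangle|G}{N}=\sigma^2\left(\Omega^2+N\delta\langle Z\rangle\right)-\delta N\langle X\rangle\mathcal C\ge\sigma^2\left[\Omega^2-N\delta-\frac{\delta(\delta+N)N}{K+N}\right].$$

The bracket decreases with $N$. At $N=1.1K$ it equals $K^2-\frac{176}{105}K\delta+\frac{10}{21}\delta^2$, which is at least $3K^2/280$ for $\delta\le3K/4$. ∎

**Lemma 5.** *For almost every $(b,m)$ with $m<2.2K$, all equilibria of (6) on nonconstant periodic orbits are nondegenerate.*

*Proof.* The Jacobian determinant of $(m-M,G)$ with respect to $(m,b)$ is

$$\Delta=\Omega^2+N\delta\langle Z\rangle-\langle L\rangle(\langle L\rangle+Nq).$$

By the parametric transversality theorem [15], it suffices to show that $\Delta\ne0$ at each equilibrium. There, the equations $M=m$ and $G=0$ give

$$(2+b)\Delta=\left\langle2\Omega^2+3N\delta Z+N^2Z^2-2h^2-NhZ^2\right\rangle=\left\langle2|\mathbf n'|^2-NZ(XY'-YX')\right\rangle,$$

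where primes refer to the unperturbed flow. We integrate by parts, using $Y''=[NKX-K^2-(\delta+NZ)^2]Y$, and obtain

$$(2+b)\Delta=\left\langle Y^2\left(4\Omega^2+6N\delta Z+2N^2Z^2-NKX\right)\right\rangle\ge\langle Y^2\rangle\left(4K^2-\tfrac12\delta^2-NK\right).$$

This is positive because $N\le m+b\Omega<3K$. ∎

*Proof of (c), case 2.* In the $(N,h)$ plane, take the curvilinear rectangle with left side $N=m/2$ and right side $N=N_+>m+b\Omega$. Its top and bottom are the orbits of small action $J_1$ around the in-phase and out-of-phase centers. We examine the map $(m-M,G)$ on the four sides.

*Right.* Here $m-M<0$.

*Top.* At the left end $m-M>0$, because $M_0<2N$ on the in-phase branch. Since $m>m_I$, equation (9) gives $\dot J>0$ at points of the nullcline, and so $G<0$ there.

*Left.* On the nullcline $G>0$, by Lemma 4.

*Bottom.* On the out-of-phase branch $c^2\le\delta^2/\Omega^2\le9/25$, so $M_0$ is increasing by (11). If $m<m_O$, equation (9) gives $\dot J>0$ on the nullcline for small $J_1$. If $m=m_O$, the same follows from (12) and Lemma 2. With $J_1$ fixed, it persists for $m$ slightly above $m_O$, and we choose $m_+$ accordingly. Thus $G>0$ on the nullcline.

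Going counterclockwise from the right side, the vector $(m-M,G)$ passes from the left half-plane to the right half-plane through $G<0$. It returns through $G>0$. Its winding number is $+1$.

The zeros on $\Sigma$ form a compact subset of the interior. Subtract from $G$ a continuous function $\chi\ge0$ that is positive on this set and supported close to it. By Lemma 3, this removes the zeros on $\Sigma$ and creates no others. The winding number is unchanged.

The remaining zeros are equilibria of (6) on nonconstant periodic orbits. By Lemma 5 they are nondegenerate, so at least one has positive Jacobian determinant. By (7) its trace is $2m-4N$, which is negative because $N>m/2$. It is a hyperbolic sink, and it gives the attracting torus. ∎

## IV. Discussion

The theorem identifies a mechanism for bistability. At the order retained, the free-running detuning is $(1+b)\delta$ and does not depend on the power. Growth of this detuning, the explanation offered in [2], is therefore not necessary.

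What changes with power is the shape of the two modes. Since $\mathcal Dc^2=2e$, softening concentrates the in-phase mode on the softer beam, and the mode eventually loses stability. It makes the out-of-phase mode more evenly shared, and that mode eventually gains stability. The synchronized state in the bistable window is thus out of phase, as it is in the weak-coupling simulations of [3].

The results are asymptotic, and the constants hidden in "large $Q$" and "small $\eta$" are not estimated. For $\kappa_1=1$, $\kappa_2=0.81$, $\zeta=0.15$ and the device parameters of [2], the formulas give $P_H\approx0.84$ mW and thresholds near $1.1$ and $1.35$ mW. The simulations in [2] show synchronization at $1.2$ and $1.6$ mW and bistability at $2$ mW, with no purely quasi-periodic interval reported. Agreement at those values is therefore only partial. There the power is far above threshold, and the thermal stiffening $CT_j$, which our scaling treats as small, is 10–20%.

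Two points remain open. The width of the window $(m_c,m_+)$ is not given explicitly. At intermediate coupling with $m_O\ge m_I$, the second attractor is shown not to synchronize but is not shown to be a torus.

## V. Conclusions

We have proved that the coupled opto-thermal model is bistable at every ratio of coupling to detuning, at high quality factor and near the Hopf threshold. The stability limits of the synchronized states are given in closed form by (8), and bistability appears just above the larger of them. At weak coupling, and for almost all parameters at strong coupling, the competing state is an attracting torus. These attractors provide a starting point for an analysis of the noise-induced switching reported in [2], which we have not treated.

## References

[1] K. Aubin et al., "Limit cycle oscillations in CW laser-driven NEMS," *J. Microelectromech. Syst.* 13, 1018, 2004.

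[2] A. Bhaskar, M. Walth, R. H. Rand, and A. T. Zehnder, "Bistability in coupled opto-thermal micro-oscillators," arXiv:2112.15213.

[3] A. Bhaskar, M. Walth, R. H. Rand, and A. T. Zehnder, "Synchronization in pairs of opto-thermally driven mechanically coupled micro-oscillators," arXiv:2207.09376.

[4] R. H. Rand, A. T. Zehnder, B. Shayak, and A. Bhaskar, "Simplified model and analysis of a pair of coupled thermo-optical MEMS oscillators," arXiv:1904.12033.

[5] B. Shayak, A. Bhaskar, A. T. Zehnder, and R. H. Rand, "Coexisting modes and bifurcation structure in a pair of coupled detuned third order oscillators," *Int. J. Non-Linear Mech.* 122, 103464, 2020.

[6] D. G. Aronson, G. B. Ermentrout, and N. Kopell, "Amplitude response of coupled oscillators," *Physica D* 41, 403, 1990.

[7] M. V. Ivanchenko, G. V. Osipov, V. D. Shalfeev, and J. Kurths, "Synchronization of two non-scalar-coupled limit-cycle oscillators," *Physica D* 189, 8, 2004.

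[8] M. C. Cross, J. L. Rogers, R. Lifshitz, and A. Zumdieck, "Synchronization by reactive coupling and nonlinear frequency pulling," *Phys. Rev. E* 73, 036205, 2006.

[9] M. H. Matheny et al., "Phase synchronization of two anharmonic nanomechanical oscillators," *Phys. Rev. Lett.* 112, 014101, 2014.

[10] J. C. Eilbeck, P. S. Lomdahl, and A. C. Scott, "The discrete self-trapping equation," *Physica D* 16, 318, 1985.

[11] I. Chestnov et al., "Pseudo-conservative dynamics of coupled polariton condensates," arXiv:2104.12150.

[12] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*. Springer, 1983.

[13] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*. Springer, 1977.

[14] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. Springer, 2007.

[15] V. Guillemin and A. Pollack, *Differential Topology*. Prentice-Hall, 1974.
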